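\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\title{Betti numbers of geometric $\mathcal{D}$-modules\\ through Koszul homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\bigrad}{\operatorname{bigr}}
\newcommand{\grR}{\operatorname{gr}^V\!\mathbf{R}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\reg}{\operatorname{reg}_F}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemme}{Lemma}[section]

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a quasi homogeneous isolated singularity. Arcadias determined the Betti numbers of the minimal bifiltered free resolution of $\D_{x,t}f^s$, and showed that its regularity for the order filtration is zero. We give a short proof of this theorem, which also yields all the shifts. The bifiltration is described by the powers of the jacobian ideal, and the Betti numbers are then read from the Koszul complex of the partial derivatives of $f$. The computation uses only textbook properties of regular sequences.
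\end{abstract}

\section*{Introduction}

In commutative algebra, the Betti numbers of a graded module can be reached in two ways: by building its minimal free resolution, or by computing its Koszul homology. Minimal resolutions were introduced in $\D$-module theory by T.~Oaku and N.~Takayama (\cite{OT}), then in the local analytic setting by M.~Granger and T.~Oaku (\cite{GO}). They attach Betti numbers $\beta_i$, shifts and a regularity $\reg$ to a module bifiltered by the order filtration $F$ and a $V$-filtration.

Let $f\in\Oc=\C\{x_1,\dots,x_n\}$ have an isolated singularity at the origin, and let $N=\D_{x,t}f^s$, bifiltered by $F$ and the $V$-filtration along $t=0$. When $f$ is quasi homogeneous, R.~Arcadias proved (\cite{A}, Theorem 3.2) that $\reg N=0$ and that
\begin{equation}\label{betti}
\begin{gathered}
\beta_0=1,\qquad \beta_1=2+\frac{n(n+1)}{2},\qquad \beta_2=1+n+2\binom{n+1}{3},\\
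\beta_i=(i-2)\binom{n+2}{i+1}+2\binom{n+1}{i+1}\quad\textrm{for } i\geq 3.
\end{gathered}
\end{equation}
His proof, the only one we know, goes the first way. It derives a presentation of the bigraded module $\bigrad N$ from the annihilator of $f^s$ in $\D_x[s]$. It then assembles a resolution from three generalized Koszul complexes by means of three mapping cones. The last cone is not explicit, and its minimality is obtained by comparison with a separate resolution of $\D_x[s]f^s/\D_x[s]f^{s+1}$.

In this article we go the second way. We need no presentation of $\bigrad N$, no determinantal complex and no comparison module. We obtain all the shifts, but not the matrices of the resolution, the first of which are used in \cite{A2}.

In section 1, we recall the definitions and reprove in a few lines the passage to a commutative ring (\cite{A}, Theorem 1.1).

In section 2, we take leading coefficients in $\partial_t$. This identifies each bihomogeneous part of $\bigrad N$ with a quotient of two ideals of $\Oc$, built from $f$ and the powers of the jacobian ideal (Proposition \ref{lead}).

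In section 3.1, we show that the Koszul homology of $\bigrad N$ with respect to $t$ and the symbols of the derivations is, in each bidegree, a single explicit $\Oc$-module. The theorem follows (Theorem \ref{main}). Section 3.2 is a complement: it gives a direct proof that $\reg N=0$ forces quasi-homogeneity (\cite{A}, Proposition 3.7).

Several of the ideas are borrowed. The reduction modulo the homogenizing variable comes from \cite{GO} and \cite{A}. Filtering a Koszul complex by the powers of an ideal is classical (cf.\ \cite{Serre}, Chapter IV), and so is the role of Koszul cycles in the study of Rees algebras (cf.\ \cite{HSV}). Lowering the order of an operator by means of Koszul relations is the usual way to compute the annihilator of $f^s$ (cf.\ \cite{CN}). Finally, the reduction to the two maps $t$ and $\partial_t$ between $\operatorname{gr}^V_0$ and $\operatorname{gr}^V_1$ is familiar from the theory of vanishing cycles (cf.\ \cite{MS}, section 3).

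\section{Bifiltered resolutions of $\D$-modules}

\subsection{Minimal resolutions}

Let $\m$ be the maximal ideal of $\Oc$, and let $\D=\D_{x,t}$ be the ring of differential operators with coefficients in $\C\{x,t\}$. We write $\partial_i$ for $\partial/\partial x_i$. The space $F_{d,k}(\D)=F_d(\D)\cap V_k(\D)$ consists of the operators
\[
\sum_{|\alpha|+b\leq d} a_{\alpha,b}(x,t)\,\partial_x^{\alpha}\partial_t^b
\qquad\textrm{with } a_{\alpha,b}\in t^{\max(b-k,0)}\,\C\{x,t\}.
\]
A good bifiltration of a $\D$-module $M$ is one of the form $F_{d,k}(M)=\sum_j F_{d-n_j,k-m_j}(\D)u_j$, where $(u_j)$ is a finite system of generators. If $(u_j)$ is a basis, $M$ is called free with shifts $(n_j,m_j)$. We put $F_d(M)=\bigcup_kF_{d,k}(M)$, $V_k(M)=\bigcup_dF_{d,k}(M)$ and
\[
\grR M=\bigoplus_{d,k}\frac{F_{d,k}(M)}{F_{d,k-1}(M)},\qquad
\bigrad M=\bigoplus_{d,k}\frac{F_{d,k}(M)}{F_{d,k-1}(M)+F_{d-1,k}(M)}.
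\]
The ring $W=\grR\D$ has a unique maximal bigraded two-sided ideal $\mathfrak n$. The class $h$ of $1$ in $W_{1,0}$ is central and belongs to $\mathfrak n$. It acts on $\grR M$ through the inclusions $F_{d-1,k}(M)\subset F_{d,k}(M)$, with cokernel $\bigrad M$. In particular
\[
R=W/hW=\bigrad\D=\Oc[\xi_1,\dots,\xi_n,t,\tau].
\]
Here $\xi_i$ and $\tau$ are the symbols of $\partial_i$ and $\partial_t$, and the bidegrees of $x_i,\xi_i,t,\tau$ are $(0,0)$, $(1,0)$, $(0,-1)$, $(1,1)$.

A bifiltered free resolution $\cdots\to\mathcal L_1\to\mathcal L_0\to M\to 0$ is a free resolution that stays exact on each $F_{d,k}$. It is \emph{minimal} if the matrices of the maps $\grR\mathcal L_{i+1}\to\grR\mathcal L_i$ have their entries in $\mathfrak n$. By \cite{GO}, Theorem 3.7, every module with a good bifiltration has a minimal resolution, unique up to bifiltered isomorphism.

\emph{Notation: } For the minimal resolution, $\beta_{i,d,k}$ is the number of shifts of $\mathcal L_i$ equal to $(d,k)$. The Betti numbers are $\beta_i=\sum_{d,k}\beta_{i,d,k}$, and $\reg M=\sup\{d-i\mid\beta_{i,d,k}\neq0\textrm{ for some }k\}$.

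\subsection{Passing to a commutative ring}

\begin{theo}[\cite{A}, Theorem 1.1]\label{red}
Let $M$ have a good bifiltration satisfying $F_{d,k}(M)=F_d(M)\cap V_k(M)$ for all $d,k$. Then every bifiltered free resolution of $M$ induces a bigraded free resolution of $\bigrad M$, and one is minimal if and only if the other is. In particular,
\[
\beta_{i,d,k}=\dim_{\C}\Tor_i^R(\bigrad M,\C)_{d,k}.
\]
\end{theo}

\paragraph{Proof}
The hypothesis gives $F_{d-1,k}(M)\cap F_{d,k-1}(M)=F_{d-1,k-1}(M)$, so $h$ is injective on $\grR M$, as it is on $W$. Applying $\grR$ to the augmented resolution thus gives an exact complex on whose terms $h$ is injective. Its quotient by $h$ is therefore exact, and this quotient is the complex obtained by applying $\bigrad$. Since $h\in\mathfrak n$, a matrix entry lies in $\mathfrak n$ if and only if its class lies in $\mathfrak n/hW$. $\square$

\medskip
The same proof applies to all the weight filtrations $V$ allowed in \cite{A}.

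\paragraph{Koszul homology}
For an $R$-module $B$ and a sequence $a$ in $R$, let $K(B;a)$ be the Koszul complex and $H_i(B;a)$ its homology. Since $x,\xi,t,\tau$ is a regular sequence generating $\mathfrak n/hW$, we have $\Tor_i^R(B,\C)=H_i(B;x,\xi,t,\tau)$.

We shall treat these variables in successive groups, using the following standard fact. If a bounded complex $X$ has homology only in degree $q$, then the total complex $K(X;a)$ satisfies
\begin{equation}\label{collapse}
H_i(K(X;a))\simeq H_{i-q}(H_q(X);a),
\end{equation}
compatibly with gradings. Indeed, truncation links $X$ to its homology by quasi-isomorphisms, and $K(-;a)$ preserves them.

\section{The geometric module of an isolated singularity}

From now on, $f\in\m$ has an isolated critical point at the origin. Thus the ideal $J$ generated by the derivatives $f'_i=\partial f/\partial x_i$ is $\m$-primary. \emph{We agree that $J^j=\Oc$ for $j\leq0$.}

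\subsection{The Koszul complex of the partial derivatives}

Let $\Lambda^1=\bigoplus_i\Oc\partial_i$ be the module of vector fields and $\Lambda^i$ its $i$-th exterior power. Let $\kappa:\Lambda^i\to\Lambda^{i-1}$ be the Koszul differential defined by $\kappa(\partial_i)=f'_i$.

Being a system of parameters of $\Oc$, the $f'_i$ form a regular sequence. We use two consequences (\cite{Mat}, Theorems 16.5 and 16.2):
\begin{itemize}
\item $(\Lambda^\bullet,\kappa)$ is a free resolution of $\Oc/J$;
\item $\bigoplus_{j\geq0}J^j/J^{j+1}$ is the polynomial ring over $\Oc/J$ in the classes $y_i$ of the $f'_i$.
\end{itemize}
For $e\geq1$, the module $Z_e=\ker(\kappa:\Lambda^e\to\Lambda^{e-1})$ is therefore contained in $J\Lambda^e$, and has the minimal free resolution
\begin{equation}\label{resZ}
\cdots\to\Lambda^{e+2}\to\Lambda^{e+1}\to Z_e\to0.
\end{equation}
Let $C(d)$ be the subcomplex of $\Lambda^\bullet$ with terms $C(d)_i=J^{d-i}\Lambda^i$:
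\[
C(d):\qquad\cdots\to J^{d-2}\Lambda^2\to J^{d-1}\Lambda^1\to J^d\to0.
\]

\begin{lemme}\label{exact}
$C(d)$ is exact for all $d\geq1$.
\end{lemme}

\paragraph{Proof}
The complex $C(1)$ is the augmented Koszul resolution of $J$. The quotient $C(d)/C(d+1)$ is the part of degree $d$ of the Koszul complex of the variables $y_i$ on $(\Oc/J)[y]$, so it is exact for $d\geq1$. We conclude by induction on $d$. $\square$

\subsection{Description of $\bigrad N$}

We write $\delta=f^s$ and use the description of $N=\D\delta$ as the direct image of $\Oc$ by the graph embedding (cf.\ \cite{Mal}):
\[
N=\bigoplus_{b\geq0}\Oc\,\partial_t^b\delta,\qquad
g(x,t)\delta=g(x,f)\delta,\qquad \partial_i\delta=-f'_i\partial_t\delta.
\]
The bifiltration is $N_{d,k}=F_{d,k}(\D)\delta$, so $F_d(N)=\bigoplus_{b\leq d}\Oc\partial_t^b\delta$.

For $d\geq0$, let $\ell_d:F_d(N)\to\Oc$ be the coefficient of $\partial_t^d\delta$. This map is $\Oc$-linear with kernel $F_{d-1}(N)$, and
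\begin{equation}\label{action}
\ell_{d+1}(\partial_iu)=-f'_i\ell_d(u),\qquad \ell_{d+1}(\partial_tu)=\ell_d(u),\qquad \ell_d(tu)=f\ell_d(u).
\end{equation}

\emph{Until the end of section 3.1, we assume that $\theta(f)=f$ for some $\theta\in\m\Lambda^1$.} If $f$ is quasi homogeneous with weights $w_i$, one takes $\theta=\sum w_ix_i\partial_i$. In particular $f\in J$.

\begin{lemme}\label{gen}
\begin{enumerate}
\item If $d\leq k$, then $N_{d,k}=F_d(N)$.
\item If $k\leq0$, then $N_{d,k}=t^{-k}N_{d,0}$.
\item If $d>k\geq0$, then $N_{d,k}=N_{d-1,k}+\sum_i\partial_iN_{d-1,k}$.
\end{enumerate}
\end{lemme}

\paragraph{Proof}
Moving coefficients to the right by the Leibniz rule, we see that $N_{d,k}$ is spanned by the elements
\[
u=\partial_x^\alpha\, t^c\partial_t^b\,g\delta,\qquad g\in\Oc,\quad|\alpha|+b\leq d,\quad b-c\leq k.
\]
This gives 1 and 2. In 3, we must show that $u$ lies in the right-hand side, which is clear unless $\alpha=0$ and $b=d$. In that case $c\geq1$. From $t\partial_t^d=\partial_t^{d-1}(\partial_tt-d)$ and $\partial_tt\delta=f\partial_t\delta=-\theta\delta$ we get
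\[
u=-g(\theta+d)\,t^{c-1}\partial_t^{d-1}\delta.
\]
Now $t^{c-1}\partial_t^{d-1}\delta\in N_{d-1,k}$, and $g(\theta+d)\in\Oc+\sum_i\partial_i\Oc$. $\square$

\begin{prop}\label{lead}
For $d\geq0$, the restriction of $\ell_d$ to $N_{d,k}$ has kernel $N_{d-1,k}$. Its image is $J^{d-k}$ if $k\geq0$, and $f^{-k}J^d$ if $k\leq0$.
\end{prop}

\paragraph{Proof}
By Lemma \ref{gen}, 2, and (\ref{action}), the case $k<0$ follows from the case $k=0$, because $\Oc$ is a domain. So let $k\geq0$. The image is given by Lemma \ref{gen}, 1 and 3, and (\ref{action}).

For the kernel, we use induction on $d$. If $d\leq k+1$, then $N_{d-1,k}=F_{d-1}(N)$ and there is nothing to prove. Let $d\geq k+2$, and let $u\in N_{d,k}$ satisfy $\ell_d(u)=0$. Write $u=u_0+\sum_{i\geq1}\partial_iu_i$ with all $u_i\in N_{d-1,k}$. The functions $g_i=\ell_{d-1}(u_i)\in J^{d-k-1}$, $i\geq1$, satisfy $\sum f'_ig_i=0$. Since $C(d-k)$ is exact,
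\[
g_i=\sum_jf'_jg_{ij}\qquad\textrm{with } g_{ij}=-g_{ji}\in J^{d-k-2}.
\]
Choose $u_{ij}=-u_{ji}\in N_{d-2,k}$ with $\ell_{d-2}(u_{ij})=g_{ij}$. Then $v_i=u_i+\sum_j\partial_ju_{ij}$ lies in $N_{d-1,k}$ and $\ell_{d-1}(v_i)=0$, so $v_i\in N_{d-2,k}$ by induction. As $\sum_{i,j}\partial_i\partial_ju_{ij}=0$, we obtain $u=u_0+\sum_i\partial_iv_i\in N_{d-1,k}$. $\square$

\medskip
Repeated use of the statement on kernels gives $F_d(N)\cap V_k(N)=N_{d,k}$, so Theorem \ref{red} applies to $N$. Moreover $B=\bigrad N$ vanishes for $d<0$, and for $d\geq0$ the map $\ell_d$ identifies
\begin{equation}\label{B}
B_{d,k}=\begin{cases}
J^{d-k}/J^{d-k+1}&\textrm{if }k\geq1,\\
f^{-k}J^d/f^{1-k}J^d&\textrm{if }k\leq0.
\end{cases}
\end{equation}
By (\ref{action}), the actions of $\xi_i$, $t$, $\tau$ are induced by multiplication by $-f'_i$, $f$, $1$.

\section{Quasi homogeneous isolated singularities}

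\subsection{Betti numbers and shifts of $N$}

Let $L=\{v\in\Lambda^1\mid v(f)\in f\Oc\}$ be the module of logarithmic vector fields.

\begin{prop}\label{kos}
In bidegree $(d,k)$, the complex $K(B;\xi,t,\tau)$ has homology only in homological degree $d$. This homology $E_{d,k}$ is zero unless $d\geq0$ and $k\in\{0,1\}$, in which case it is the following $\Oc$-module:
\[
\begin{array}{c|ccc}
 & d=0 & d=1 & d\geq2\\ \hline
k=0 & \Oc/f\Oc & L/f\Lambda^1 & Z_d/fZ_d\\
k=1 & 0 & \Lambda^1/L & Z_{d-1}/fZ_{d-1}
\end{array}
\]
\end{prop}

\paragraph{Proof}
We may assume $d\geq0$. \emph{We first treat $t$ and $\tau$.} In bidegree $(d,k)$, the complex $K(B;t,\tau)$ is the total complex of the square
\[
\xymatrix{
B_{d-1,k}\ar[r]^{\tau}\ar[d]_{t}&B_{d,k+1}\ar[d]^{t}\\
B_{d-1,k-1}\ar[r]^{\tau}&B_{d,k}
}
\]
with $B_{d,k}$ in homological degree $0$. We read its homology from (\ref{B}).
\begin{itemize}
\item If $k<0$, both vertical arrows are bijective. If $k>1$, both horizontal arrows are bijective. In these cases the homology vanishes.
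\item If $k=0$, the left arrow is bijective. The right arrow is $f:J^{d-1}/J^d\to J^d/fJ^d$, which is injective with cokernel $J^d/fJ^{d-1}$.
\item If $k=1$, the top arrow is bijective. For $d\geq1$, the bottom arrow is the projection $J^{d-1}/fJ^{d-1}\to J^{d-1}/J^d$, with kernel $J^d/fJ^{d-1}$. For $d=0$, the whole square is zero.
\end{itemize}
So only $k=0$ and $k=1$ contribute. For such a $k$, the homology of $K(B;t,\tau)_{\bullet,k}$ sits in homological degree $k$. It is the graded $\Oc[\xi]$-module
\[
\bigoplus_{d\geq k}J^d/fJ^{d-1},
\]
on which $\xi_i$ acts by $-f'_i$.

\emph{We now treat $\xi$.} In degree $d$, the Koszul complex of $\xi$ on this module has the terms $J^{d-i}\Lambda^i/fJ^{d-i-1}\Lambda^i$ for $0\leq i\leq d-k$, and the differential $-\kappa$. Up to sign, it is thus $C(d)/fC(d-1)$ with the terms of degree greater than $e=d-k$ deleted. By (\ref{collapse}), it remains to check that its homology is the module of the table, placed in degree $e$.

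For $d=0$ this is clear. For $d=1$ and $k=0$, the complex is the surjection $\Lambda^1/f\Lambda^1\to J/f\Oc$, whose kernel is $L/f\Lambda^1$. For $d=1$ and $k=1$, it is the single module $J/f\Oc\simeq\Lambda^1/L$.

Let $d\geq2$, so that $e\geq1$. By Lemma \ref{exact}, the truncations of $C(d)$ and $fC(d-1)$ have homology only in their top degree $e$. Their terms in that degree are $J^k\Lambda^e$ and $f\Lambda^e$. Since $Z_e\subset J\Lambda^e$, their homology modules are $Z_e$ and $fZ_e$. By the long exact sequence, the only homology of the quotient is $Z_e/fZ_e$, in degree $e$. $\square$

\medskip
\emph{Notation: } For an $\Oc$-module $M$ of finite type, let $p(M)=\sum_j\dim_\C\Tor_j^{\Oc}(M,\C)\,T^j$. By (\ref{resZ}), for $e\geq1$,
\[
z_e:=p(Z_e)=\sum_{j\geq0}\binom{n}{e+1+j}T^j.
\]

\begin{lemme}\label{poin}
We have $p(\Oc/f\Oc)=1+T$, and
\[
p(L/f\Lambda^1)=z_1+1+nT,\qquad p(\Lambda^1/L)=n+T(z_1+1),\qquad p(Z_e/fZ_e)=(1+T)z_e.
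\]
\end{lemme}

\paragraph{Proof}
If an inclusion $M'\subset M$ induces zero on all $\Tor_j^{\Oc}(-,\C)$, the long exact sequence gives $p(M/M')=p(M)+Tp(M')$. This applies to $f\Oc\subset\Oc$ and $fZ_e\subset Z_e$, which identify with multiplication by $f\in\m$.

It also applies whenever $M'\subset\m M$ and one of $M$, $M'$ is free. We have $L=Z_1\oplus\Oc\theta$, so $p(L)=z_1+1$ and $L\subset\m\Lambda^1$. Finally $f\Lambda^1\subset\m L$, because for $v\in\Lambda^1$
\[
fv=\kappa(\theta\wedge v)+\kappa(v)\theta\in\m Z_1+J\theta.\qquad\square
\]

\begin{theo}\label{main}
Let $f$ be a quasi homogeneous isolated singularity.
\begin{enumerate}
\item The shifts of $N$ are given by $\sum_i\beta_{i,d,k}T^i=T^d\,p(E_{d,k})$ for all $d,k$.
\item The Betti numbers of $N$ are given by (\ref{betti}).
\item $\reg N=0$.
\end{enumerate}
\end{theo}

\paragraph{Proof}
Only the variables $x$ remain. By Theorem \ref{red}, Proposition \ref{kos} and (\ref{collapse}),
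\[
\beta_{i,d,k}=\dim_\C H_i(B;x,\xi,t,\tau)_{d,k}=\dim_\C H_{i-d}(E_{d,k};x)=\dim_\C\Tor^{\Oc}_{i-d}(E_{d,k},\C).
\]
This proves 1. It also proves 3, since $\beta_{i,d,k}=0$ for $d>i$, while $\beta_{0,0,0}=1$.

For 2, we add up the polynomials $T^dp(E_{d,k})$, using Lemma \ref{poin}:
\begin{align*}
\sum_i\beta_iT^i&=(1+T)+T(z_1+1+nT)+T(n+Tz_1+T)+(1+T)\sum_{d\geq2}T^d(z_d+z_{d-1})\\
&=1+(n+2)T+(n+1)T^2+(1+T)^2\sum_{e\geq1}T^ez_e .
\end{align*}
Now $\sum_{e\geq1}T^ez_e=\sum_{i\geq1}i\binom{n}{i+1}T^i$. Hence $\beta_0=1$ and $\beta_1=n+2+\binom n2=2+\frac{n(n+1)}2$. For $i\geq2$, the last product contributes
\[
i\binom n{i+1}+2(i-1)\binom ni+(i-2)\binom n{i-1}=(i-2)\binom{n+2}{i+1}+2\binom{n+1}{i+1}
\]
to $\beta_i$, by Pascal's rule. For $i=2$ one adds $n+1$, and (\ref{betti}) follows. $\square$

\medskip
For instance, when $n=2$ the modules $\mathcal L_0,\dots,\mathcal L_3$ have ranks $1,5,5,1$. Their shifts, with multiplicities written as exponents, are
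\[
(0,0);\qquad (0,0),(1,0)^2,(1,1)^2;\qquad(1,0)^2,(1,1)^2,(2,1);\qquad(2,1).
\]

\subsection{Regularity and quasi-homogeneity}

We no longer assume that $\theta$ exists. This section is not needed for Theorem \ref{main}. Like \cite{A}, it relies on two classical theorems.
\begin{itemize}
\item There is an operator $Q=s^r+Q_1s^{r-1}+\dots+Q_r$ with $Qf^s=0$, where $Q_j\in\D_x$ has order at most $j$ (\cite{K}, Theorem 6.3). Here $s$ acts on $N$ as $-\partial_tt$.
\item An isolated singularity with $f\in J$ is quasi homogeneous in suitable coordinates (\cite{KS}).
\end{itemize}

\begin{prop}[\cite{A}, Proposition 3.7]
An isolated singularity $f$ is quasi homogeneous in suitable coordinates if and only if $\reg N=0$.
\end{prop}

\paragraph{Proof}
The proof of Theorem \ref{main} uses only the existence of $\theta$, which does not depend on the coordinates. This gives one implication.

Suppose $\reg N=0$. The class of $\delta$ is nonzero and generates $\grR N$, so we may take $\mathcal L_0=\D$ with $1\mapsto\delta$. Then $Q=\sum A_jP_j$ with $A_j\in F_{r-n_j,-m_j}(\D)$, where the $P_j\in F_{n_j,m_j}(\D)$ are the images of the basis of $\mathcal L_1$. They annihilate $\delta$, and $n_j\leq1$.

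The class of $Q$ in $R_{r,0}$ is $(-t\tau)^r$ modulo $(\xi)$. So for some $j$, the class of $P=P_j$ in $R_{n_j,m_j}$ lies outside the ideal $(x,\xi)$. Put $c=n_j-m_j$, which is then nonnegative. If $n_j=0$, then $P$ is a unit times $t^c$ and cannot annihilate $\delta$. Hence $n_j=1$ and
\[
P=a\,t^c\partial_t+t^{c'}\Big(b_0+\sum_ib_i\partial_i\Big),\qquad c'=\max(c-1,0),
\]
with $a,b_i\in\C\{x,t\}$ and $a$ a unit. The equation $\ell_1(P\delta)=0$ gives $f^c\in f^{c'}J$. Since $c-c'\leq1$, we conclude that $f\in J$. $\square$

\end{document}
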